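# Fragmented Bose–Einstein condensation in non-growing complex networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the stationary state of the non-growing fitness network with $N$ nodes and a fixed number of links, treating the ban on multiple links exactly. For attachment proportional to $(k+a)e^{-\epsilon/T}$ and level density $g(\epsilon)\propto\epsilon^\theta$, we prove that Bose–Einstein statistics holds at all positive energies, and we obtain the critical temperature $T_c$. In the Boltzmann limit $a\to\infty$ there is no condensation at any positive temperature. Below $T_c$ the condensate is shared by order $N^{(\theta+2)/(2\theta+3)}$ hubs, whose degrees decrease linearly with energy. The largest degree is asymptotic to an explicit constant times $N^{(\theta+1)/(2\theta+3)}$. A second transition occurs at $\theta=(1+\sqrt{17})/2$. Above it the fittest node is the most connected one, while below it the fitness rank of the most connected node grows as a power of $N$.

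---

Condensation, in which a vanishing fraction of the nodes collects a finite fraction of the links, is one of the basic phase transitions of complex networks [1]. The standard example is the growing network of Bianconi and Barabási [2]. There a node of energy $\epsilon_i$ and degree $k_i$ attracts new links at a rate proportional to $k_ie^{-\beta\epsilon_i}$, where $\beta=1/T$. The resulting Bose–Einstein (BE) transition has been established rigorously [3], and its condensate need not be concentrated on one node [4].

Su, Zhang and Zhang [5] replaced growth by the rewiring of $K$ links among $N$ nodes. They simulated the Boltzmann limit, in which attachment ignores the degree, with multiple links forbidden. They located a critical temperature by the sign change of the chemical potential and observed a degree distribution that departs from a power law. For degree-dependent attachment they argued that links condense on the lowest level, and they left open whether BE statistics holds on all levels.

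When loops and multiple links are allowed, the degrees form an inclusion process with factorized stationary weights [6]. Its condensation parallels that of the ideal Bose gas and the disordered zero-range process, where the lowest level takes the condensate [7]. Forbidding multiple links destroys this factorization. For identical nodes, Dorogovtsev, Mendes, Povolotsky and Samukhin [8] found by a truncated expansion and a saddle-point approximation that a core of many hubs replaces the single one. They set networks with fitness aside as a different problem. In a growing network with fitness, rewiring and no multiple links, Ferretti, Mamino and Bianconi [9] found an extended condensate, and saw numerically that the share of the largest node decays as a power of the size.

Here we treat fitness and the ban on multiple links together, with proofs. Besides the critical temperature, we obtain the degree of every hub to leading order and the rank of the most connected node.

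The model is as follows. The network $G$ has $N$ nodes and $K$ links, with no loops or multiple links, and $2K/N\to c\in(0,\infty)$. The energies are drawn independently from

$$g(\epsilon)=(\theta+1)\epsilon^\theta,\qquad 0\le\epsilon\le1,\quad\theta>-1,$$

and are labelled so that $\epsilon_1<\dots<\epsilon_N$. At each step one of the $2K$ link ends is chosen uniformly and detached. It is offered to node $i$ with probability

$$\Pi_i=\frac{(k_i+a)e^{-\beta\epsilon_i}}{\sum_j(k_j+a)e^{-\beta\epsilon_j}},\tag{1}$$

where the degrees do not count the detached end. If the move would create a loop or a multiple link, the end returns to its old node.

The offset $a>0$ interpolates between the two rules of Ref. [5], which are $a=0$ and the Boltzmann limit $a=\infty$. We exclude $a=0$, since a node that loses its last link could then never regain one. The value $a=1$ gives the bosonic factor $k_i+1$.

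Any two networks are connected by allowed moves. The two networks on either side of a move share the same detached state, so detailed balance gives the unique stationary law

$$\pi(G)\propto\prod_i\Gamma(k_i+a)\,e^{-\beta\epsilon_ik_i}.\tag{2}$$

For finite $a$, define

$$c_*(T)=a\int_0^1\frac{g(\epsilon)\,d\epsilon}{e^{\epsilon/T}-1}.$$

If $\theta>0$, this increases continuously from $0$ to $\infty$, and we define $T_c$ by $c_*(T_c)=c$. If $\theta\le0$, the integral diverges and we put $T_c=0$. For $T>T_c$, let $\mu<0$ be the solution of

$$\int_0^1g(\epsilon)n(\epsilon)\,d\epsilon=c,\qquad n(\epsilon)=\frac{a}{e^{\beta(\epsilon-\mu)}-1}.\tag{3}$$

For $T\le T_c$ we set $\mu=0$ in $n(\epsilon)$. For $T<T_c$ we also put $\rho=c-c_*(T)$ and

$$\mu_N=\left[\frac{2(\theta+2)^2\rho^3\,T}{(\theta+3)\,c^2N}\right]^{1/(2\theta+3)},\qquad \Delta=\frac{(\theta+2)\rho}{\mu_N^{\theta+1}}.\tag{4}$$

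Limits are taken as $N\to\infty$ at fixed $a,c,\theta$ and $T>0$, in probability over the energies and the network. We write $u\sim v$ if $u/v\to1$, and $u\asymp v$ if $u/v$ stays between two positive constants. "With high probability" (w.h.p.) means with probability tending to one, and $u_+=\max(u,0)$.

**Theorem.** *Let $0<a<\infty$, and let $G$ have the law (2).*

*(i) For every interval $I\subset[0,1]$ and every $k\ge 0$, the fraction of nodes with energy in $I$ and degree $k$ tends to $\int_Ig(\epsilon)p_\epsilon(k)\,d\epsilon$, where*

$$p_\epsilon(k)=\frac{\Gamma(k+a)}{\Gamma(a)\,k!}\left(1-e^{-\beta(\epsilon-\mu)}\right)^ae^{-\beta(\epsilon-\mu)k}.\tag{5}$$

*If $I$ is bounded away from zero, then $N^{-1}\sum_{\epsilon_i\in I}k_i\to\int_Ig(\epsilon)n(\epsilon)\,d\epsilon$. For $T>T_c$, w.h.p. $k_{\max}=O(\ln N)$.*

*(ii) For $T<T_c$,*

$$\max_{1\le i\le N}\left|\frac{k_i}{\Delta}-\Big(1-\frac{\epsilon_i}{\mu_N}\Big)_+\right|\to0.\tag{6}$$

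*Hence $k_{\max}\sim\Delta\asymp N^{(\theta+1)/(2\theta+3)}$. The nodes with $\epsilon_i<\mu_N$ number $\sim N\mu_N^{\theta+1}\asymp N^{(\theta+2)/(2\theta+3)}$, and their total degree is $\sim\rho N$.*

*(iii) For $T<T_c$, let $W$ be the label of the most connected node, with ties broken uniformly. Then*

$$\frac{\ln W}{\ln N}\to\zeta_+,\qquad\zeta=\frac{4+\theta-\theta^2}{4\theta+6}.\tag{7}$$

*If $\theta>(1+\sqrt{17})/2$, then w.h.p. $W=1$.*

The mechanism is a competition between two costs. The energy $\beta\sum_i\epsilon_ik_i$ favours the lowest level. The ban on multiple links costs about $(\sum_ik_i^2/4K)^2$, which favours spreading. Minimizing the sum at fixed condensate mass suggests the linear profile (6). The proof must also exclude very large degrees, where this approximation fails, and must control every node separately.

We begin with an exact representation in continuous variables, a probabilistic form of the integral representation in Ref. [8]. Choose a trial chemical potential $m$ and put

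$$\omega_i=e^{\beta(\epsilon_i-m)}-1.$$

Given $G$, draw independent variables $x_i>0$ such that $(1+\omega_i)x_i$ has the gamma law of shape $k_i+a$ and rate one. Since $\sum_ik_i=2K$ is fixed, the joint density of $(G,x)$ is proportional to $\prod_ix_i^{k_i+a-1}e^{-(1+\omega_i)x_i}$. With $X=\sum_ix_i$, the sum over networks produces

$$F(x)=\sum_G\prod_{ij\in G}x_ix_j=[z^K]\prod_{i<j}(1+zx_ix_j)=\frac{(X^2/2)^K}{K!}\,Q(x).\tag{8}$$

Here $[z^K]$ extracts a coefficient. The factor $Q(x)$ is the probability that $K$ links, whose ends are placed independently with probabilities $x_i/X$, contain no loop or multiple link.

Split the nodes into a core $\mathcal C$ and a bulk $\mathcal B$, with $\omega_i>0$ on $\mathcal B$. Let $\gamma$ be the product over $\mathcal B$ of the gamma densities of shape $a$ and rate $\omega_i$. The density of $x$ is then $f/\Xi$, where

$$f(x)=R(X)\,Q(x)\,\gamma(x_{\mathcal B})\prod_{i\in\mathcal C}x_i^{a-1}e^{-\omega_ix_i},\qquad\Xi=\int f\,dx,\tag{9}$$

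$$R(X)=\frac{e^{-X}X^{2K}}{(2K)!}=R(2K)\,e^{-2K\varphi(X/2K-1)}.\tag{10}$$

In (10), $\varphi(t)=t-\ln(1+t)\ge0$ and $R(2K)\asymp N^{-1/2}$. The ban on loops and multiple links enters only through $Q$.

**Lemma.** *Let $L=o(\sqrt N)$, and consider positive vectors $x$ with $X\sim2K$. Put $\bar x_i=\min(x_i,L)$ and $\Lambda=\sum_ix_i\bar x_i/4K$.*

*(a) $\ln Q\le-(1-o(1))\Lambda^2+O(\ln N)$.*

*(b) If all $x_i\le L$, then $\ln Q\ge-(1+o(1))(\Lambda+\Lambda^2)-o(1)$.*

*(c) Suppose $\sum_{x_i>L}x_i=o(N)$, and put $q_{ij}=x_ix_j/(2K+x_ix_j)$. Then, uniformly over distinct pairs of nodes $\ell,\ell'$,*

$$\Pr(\ell\in G\mid x)\sim q_\ell,\qquad\Pr(\ell,\ell'\in G\mid x)\sim q_\ell q_{\ell'}.$$

*Proof.* Link each pair $ij$ independently with odds $zx_ix_j$, and let $S$ be the number of links. Conditioning on $S=K$ gives the law of $G$ given $x$, and

$$F=z^{-K}\Pr(S=K)\prod_{i<j}(1+zx_ix_j).$$

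With $z_0=2K/X^2\sim1/2K$, Eq. (8) gives, for every $z>0$,

$$Q=\frac{K!\,e^K}{K^K}\Pr(S=K)\exp\Big[K\varphi\Big(\frac z{z_0}-1\Big)-\frac z2\sum_ix_i^2-\sum_{i<j}\varphi(zx_ix_j)\Big].\tag{11}$$

For (a), take $z=z_0$. Since $\varphi(t)\le t$ for $t\ge0$, the exponent is at most $-\frac12\sum_{i,j}\varphi(zx_ix_j)$. The function $\varphi(t)/t$ is increasing and is asymptotic to $t/2$ at zero. As $zL^2\to0$,

$$\varphi(zx_ix_j)\ge\big(\tfrac12-o(1)\big)z^2x_i\bar x_i\,x_j\bar x_j.$$

Summing over $i,j$ gives (a).

For (b) and (c), choose $z$ so that $\mathbb ES=K$. Then $K\le zX^2/2$, so $z\ge z_0$. The pairs with $x_i,x_j\le L$ alone give

$$K\ge(1-o(1))\frac{zX^2}{2(1+zL^2)}.$$

Hence $z\sim z_0$. The same pairs contribute $(1-o(1))K$ to the variance of $S$, which is at most $K$.

We use the local limit theorem for a sum of independent Bernoulli variables with variance $s^2$ (see Ref. [10]). It states that, with a universal constant $C$,

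$$\sup_n\Big|s\Pr(S=n)-(2\pi)^{-1/2}e^{-(n-\mathbb ES)^2/2s^2}\Big|\le C/s.$$

Thus $\Pr(S=K)\sim(2\pi K)^{-1/2}$, and the prefactor in (11) tends to one. Now (b) follows from $\varphi\ge0$ and $\varphi(t)\le t^2/2$ for $t\ge0$. If one or two pairs are omitted, the probability that the others carry $K-1$ or $K-2$ links is also $\sim(2\pi K)^{-1/2}$. This gives (c). ∎

We prove (ii) and (iii) first, and then (i).

*Proof of (ii).* Since $T<T_c$, we have $\theta>0$. Take $m=\mu_N$, $\mathcal C=\{i:\epsilon_i\le2\mu_N\}$ and $L=\Delta\ln N=o(\sqrt N)$. Define

$$\kappa=\frac{\beta\mu_N}{\Delta}\asymp\frac\Delta N,\qquad\lambda=\kappa K\asymp\Delta,\qquad y_i=\frac{(-\omega_i)_+}{\kappa}.$$

Then $0\le y_i\le\Delta$, and $y_i=\Delta(1-\epsilon_i/\mu_N)_++o(\Delta)$ uniformly. Because $N\mu_N^{\theta+1}\to\infty$, the law of large numbers and (4) give

$$\sum_iy_i\sim\rho N,\qquad\sum_iy_i^2\sim\frac{2\rho N\Delta}{\theta+3}\sim4K^2\kappa,\qquad\sum_{i\in\mathcal B}\frac a{\omega_i}\sim c_*N.\tag{12}$$

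The last relation uses dominated convergence: $\omega_i\ge\beta\epsilon_i/2$ on $\mathcal B$, and $\int g(\epsilon)\,d\epsilon/\epsilon<\infty$. Likewise, $|\mathcal C|$ and the number of nodes with $y_i\ge\Delta/2$ are both $\asymp N/\Delta$. We fix energies with these properties. Since $\Delta^3/N\asymp N^{\theta/(2\theta+3)}$, we have

$$|\mathcal C|\ln N=o(\Delta^2).\tag{13}$$

*Step 1: a lower bound on $\Xi$.* On the bulk, $\omega_i\ge\beta\mu_N$. Under $\gamma$, the mean of $\sum_{\mathcal B}x_i^2$ is therefore $O(N/\mu_N)=o(N\Delta)$. With $\gamma$-probability tending to one,

$$\sum_{\mathcal B}x_i\sim c_*N,\qquad\sum_{\mathcal B}x_i^2=o(N\Delta),\qquad\max_{\mathcal B}x_i=O\Big(\frac{\ln N}{\mu_N}\Big)=o(\Delta).$$

For such a bulk, put $r=(2K-\sum_{\mathcal B}x_i)/\sum_iy_i\sim1$, and restrict each core variable to $[ry_i,\,ry_i+1/N]$. Then $|X-2K|\le1$ and all $x_i\le L$. By (12), $\Lambda\sim\lambda$ and $-\sum_{\mathcal C}\omega_ix_i\sim4\lambda^2$. Each core integral of $x_i^{a-1}$ is at least $N^{-O(1)}$. Part (b) of the Lemma and (13) yield

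$$\ln\Xi\ge3\lambda^2-o(\Delta^2).\tag{14}$$

*Step 2: the profile in mean square.* For $0<\delta\le1$ and $|t|\ge\delta$, one has $\varphi(t)\ge\delta^2(2+t)/12$. Where $|X/2K-1|>\mu_N^{1/4}$, it follows that

$$R(X)\le\exp[-\mu_N^{1/2}(2K+X)/12].$$

Since $Q\le1$ and $-\omega_i\le\beta\mu_N$, the integral of $f$ over this region is at most $\exp[-K\mu_N^{1/2}/6+O(|\mathcal C|\ln N)]$. This is negligible compared with (14).

In the remaining region, part (a) of the Lemma applies. Completing the square gives

$$-\ln Q\ge2\lambda\Lambda-\lambda^2-o(\Delta^2),\qquad2\lambda\Lambda=\frac\kappa2\sum_ix_i\bar x_i.$$

Also $\omega_i\ge-\kappa y_i$, and $y_i=0$ on the bulk. The quantity $x_i\bar x_i/2-y_ix_i+y_i^2/2$ equals $(x_i-y_i)^2/2$ when $x_i\le L$, and is at least $Lx_i/4$ when $x_i>L$. Using $\kappa\sum_iy_i^2/2\sim2\lambda^2$, we obtain

$$-\ln Q+\sum_{\mathcal C}\omega_ix_i\ge\frac{\kappa D}4-3\lambda^2-o(\Delta^2),$$

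where

$$D=\sum_{x_i\le L}(x_i-y_i)^2+L\sum_{x_i>L}x_i.$$

Integrating $\prod_{\mathcal C}x_i^{a-1}$ over $x_i\le3K$ costs only $e^{o(\Delta^2)}$. Comparison with (14) shows that $\Pr(D>\delta N\Delta)\to0$ for each fixed $\delta>0$. Moreover, the gamma law of $x_i$ given $G$ implies $\Pr(x_i<u)=O(u^a)$. So w.h.p.

$$X\sim2K,\qquad D=o(N\Delta),\qquad\min_ix_i\ge N^{-2/a}.\tag{15}$$

From now on we restrict $x$ to this set, with deterministic error bounds.

On this set $\sum_{x_i>L}x_i=o(N)$, and only $o(N/\Delta)$ coordinates exceed $L$. Equation (12) and the triangle inequality give

$$\sum_{x_v\le L}x_v^2\sim4K^2\kappa.\tag{16}$$

Averaging over the nodes with $y_j\ge\Delta/2$ and $x_j\le L$ shows that one of them has $x_j=y_j+o(\Delta)$. We call it a reference node.

*Step 3: every node separately.* Transfer an amount $t$ from $x_i$ to $x_j$, which leaves $X$ unchanged. In the product in (8), these two variables occur only through $1+zx_ix_j$ and the factors

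$$1+zx_v(x_i+x_j)+z^2x_v^2x_ix_j,\qquad v\ne i,j.$$

Let $h_{ij}$ be the number of common neighbours of $i$ and $j$, plus one if they are linked. At fixed $x_i+x_j$, $F$ is a polynomial in $x_ix_j$, and its term of degree $h$ is the total weight of the networks with $h_{ij}=h$. Therefore, exactly,

$$\frac d{dt}\Big[\ln Q-\sum_v\omega_vx_v\Big]=\omega_i-\omega_j+(x_i-x_j)\kappa_{ij},\qquad\kappa_{ij}=\frac{\mathbb E[h_{ij}\mid x]}{x_ix_j}.\tag{17}$$

For $t\le\Delta$, part (c) of the Lemma applies along the whole transfer and gives

$$\kappa_{ij}\sim\frac1{2K+x_ix_j}+\sum_{v\ne i,j}\frac{x_v^2}{(2K+x_ix_v)(2K+x_jx_v)}.\tag{18}$$

If a fixed translation multiplies $f$ by at least $M$ on a set, that set has probability at most $1/M$. We use this fact twice. In both cases the coordinates stay in $[N^{-2/a},3K]$, so the factor $(x_ix_j)^{a-1}$, which is omitted from (17), changes by at most $N^{O(1)}$.

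First suppose $x_i>L$, and transfer $\Delta$ to a reference node $j$. Along the transfer, $x_i\ge L/2$ and $x_j\le3\Delta$, so $x_i-x_j\ge x_i/2$. Keep only the terms with $x_v\le L$ in (18), and note that $x_i/(2K+x_ix_v)$ increases with $x_i$. By (16),

$$(x_i-x_j)\kappa_{ij}\ge(1-o(1))\,\kappa L/4.$$

Since $\omega_i-\omega_j\ge-\kappa\Delta$, the transfer raises $\ln f$ by at least $\kappa L\Delta/5$, which exceeds a positive power of $N$. A union bound over $i,j$ shows that w.h.p. all $x_i\le L$.

When all $x_i\le L$, Eqs. (16) and (18) give $|\kappa_{ij}/\kappa-1|\le\alpha$ along every transfer of size at most $\Delta$, where $\alpha=\alpha_N\to0$. Put

$$\sigma=\kappa^{-1/2}\asymp N^{(\theta+2)/(4\theta+6)},\qquad\tau=\sigma\ln N=o(\Delta).$$

We claim that w.h.p., for all $i\ne j$ with $x_i\ge2\tau$,

$$x_i-x_j+\frac{\omega_i-\omega_j}{\kappa}\le\alpha|x_i-x_j|+4\tau.\tag{19}$$

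If (19) fails, the derivative (17) is at least $\kappa(4\tau-2\tau-2\alpha\tau)\ge\kappa\tau$ for $0\le t\le\tau$. Transferring $\tau$ then raises $\ln f$ by at least $\ln^2N-O(\ln N)$. A union bound proves the claim.

Now let $j$ be a reference node, so that $x_j+\omega_j/\kappa=o(\Delta)$. Since $\omega_i/\kappa\ge-y_i$, Eq. (19) gives $x_i\le y_i+o(\Delta)$. This bound is trivial if $x_i<2\tau$. Exchanging $i$ and $j$ in (19) gives $x_i\ge-\omega_i/\kappa-o(\Delta)$. As $x_i>0$, we conclude that

$$\max_i|x_i-y_i|=o(\Delta).$$

Finally, the Chernoff bound for gamma variables gives, w.h.p. for all $i$,

$$|(1+\omega_i)x_i-k_i|=O\big((1+\sqrt{k_i})\ln N\big).$$

Hence $k_i=O(\Delta)$ and

$$k_i=(1+\omega_i)x_i+O(\sqrt\Delta\,\ln N).\tag{20}$$

On the core, $\omega_i=o(1)$. On the bulk, $\omega_i=O(1)$ and $x_i=o(\Delta)$. This proves (6). The remaining statements of (ii) follow from (12) and $\epsilon_1/\mu_N\to0$. ∎

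*Proof of (iii).* For nodes with $\epsilon_i,\epsilon_j\le\mu_N/2$, Eq. (19) applies in both directions. It gives

$$x_i-x_j=(1+o(1))\,\sigma^2(\omega_j-\omega_i)+O(\tau).$$

Insert this in (20) and use $\Delta=o(\sigma^2)$. Uniformly over these nodes, w.h.p.

$$k_i-k_j=(1+o(1))\,\beta\sigma^2(\epsilon_j-\epsilon_i)+O(\sigma\ln N).\tag{21}$$

By (6), $W$ is one of these nodes. Since $k_W\ge k_1$, Eq. (21) implies

$$\epsilon_W-\epsilon_1=O(\sigma^{-1}\ln N),\qquad\sigma^{-1}\asymp N^{(\zeta-1)/(\theta+1)}.\tag{22}$$

The pair $(N\epsilon_1^{\theta+1},N\epsilon_2^{\theta+1})$ converges in law to the first two points of a unit Poisson process. So $\epsilon_1$ and $\epsilon_2-\epsilon_1$ are both of order $N^{-1/(\theta+1)}$ in probability. If $\zeta<0$, that is, if $\theta>(1+\sqrt{17})/2$, then (22) forces $W=1$ w.h.p. If $\zeta\ge0$, counting the levels allowed by (22) gives $W=O(N^\zeta\ln^{\theta+1}N)$ w.h.p.

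It remains to bound $W$ from below when $\zeta>0$. Let $J\asymp N^\zeta/\ln^{\theta+1}N$ be the number of levels below $1/(\sigma\ln N)$, an energy that is $o(\mu_N)$. By (21), for a suitable constant $C$, the event

$$\mathcal E=\{|k_i-k_j|\le C\sigma\ln N\text{ for all }i,j\le J\}$$

holds w.h.p. Exchange the positions of two nodes $i,j\le J$ in the network, keeping their energies. This preserves $\mathcal E$ and multiplies (2) by $e^{\beta(\epsilon_i-\epsilon_j)(k_i-k_j)}$, which on $\mathcal E$ is at least $e^{-\beta C}$. Thus

$$\Pr(W=i,\mathcal E)\le e^{\beta C}\Pr(W=j).$$

Averaging over $j\le J$ bounds the left side by $e^{\beta C}/J$. Hence $W>J/\ln N$ w.h.p., which completes (7). ∎

*Proof of (i).* Independent Poisson variables with means $x_i$ sum to $2K$ with probability $R(X)$. Given that sum, they have the law of the degrees in the independent placement that defines $Q$. So for any event $E$ concerning the degrees,

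$$R(X)\,Q(x)\Pr(E\mid x)\le\Pr\nolimits_{\rm Poisson}(E\mid x).\tag{23}$$

Averaging the Poisson variables over $\gamma$ makes the bulk degrees independent, with the law (5) in which $m$ replaces $\mu$. Call this product law $\Pr_0$. We compare it with (2) in three cases.

For $T>T_c$, take $\mathcal C$ empty and choose $m<\epsilon_1$ with $\sum_ia/\omega_i=2K$. The law of large numbers and monotonicity give $m\to\mu<0$. With $\gamma$-probability at least $1/2$, we have $X=2K+O(\sqrt N)$, $\sum_ix_i^2=O(N)$ and $\max_ix_i=O(\ln N)$. Part (b) of the Lemma gives $\Xi\ge{\rm const}/\sqrt N$. By (23),

$$\Pr(E)\le O(\sqrt N)\Pr\nolimits_0(E).$$

The degrees have uniformly exponential tails under $\Pr_0$, so $k_{\max}=O(\ln N)$ w.h.p.

For $T=T_c$, take $\mathcal C$ empty and $m=-1/\ln N$. Under $\gamma$, w.h.p. $X\sim2K$ and all $x_i\le\ln^3N$. Part (b) gives $\Xi\ge e^{-o(N)}$.

For $T<T_c$, use the choices made in the proof of (ii), where $\Xi\ge1$ by (14). On $X\le3K$, which holds w.h.p., the core factors in (9) integrate to at most $\exp[3K\beta\mu_N+O(|\mathcal C|\ln N)]=e^{o(N)}$.

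In all three cases $m\to\mu$, $|\mathcal C|=o(N)$, and every event $E$ concerning the bulk degrees satisfies

$$\Pr(E)\le e^{o(N)}\Pr\nolimits_0(E)+o(1).$$

Under $\Pr_0$, the two averages in (i) have means converging to the stated integrals. By the Chernoff bound, a fixed deviation from either mean has probability exponentially small in $N$. Such a deviation therefore has vanishing probability under (2) as well. ∎

We now turn to the Boltzmann limit. For $\theta>0$, the substitution $\epsilon=Tu$ in $c_*$ shows that $T_c\asymp a^{-1/(\theta+1)}$ as $a\to\infty$, so the condensed phase shrinks away.

The case $a=\infty$ can be treated directly. Put $Z=\sum_ie^{-\beta\epsilon_i}$ and $\bar\eta=\int g(\epsilon)e^{-\beta\epsilon}d\epsilon$. The stationary law is that of $G$ given the bounded values $x_i=2Ke^{-\beta\epsilon_i}/Z$. Part (b) of the Lemma bounds $Q$ below by a constant, so (23) gives $\Pr(E)\le O(\sqrt N)\Pr_{\rm Poisson}(E\mid x)$. At every $T>0$, it follows that $k_{\max}=O(\ln N)$ w.h.p., and that the limiting degree law at energy $\epsilon$ is Poisson with mean $ce^{-\beta\epsilon}/\bar\eta$.

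The simulations of Ref. [5] place one end of each link uniformly and the other with probability $e^{-\beta\epsilon_i}/Z\le e^\beta/N$. Each draw is then forbidden with probability $O(1/N)$. If forbidden draws are repeated, the network differs from $K$ independent links in $O(1)$ links on average. Each accepted link touches a given node with conditional probability $O(1/N)$. Again $k_{\max}=O(\ln N)$ w.h.p., and the limiting degree law is Poisson, now with mean $(c/2)(1+e^{-\beta\epsilon}/\bar\eta)$.

The large values of $k_{\max}/K$ seen in those simulations are therefore a finite-size effect. The chemical potential $-T\ln(Z/K)$ used there converges to a function that is analytic for $T>0$. Its zero is given by

$$\int_0^1g(\epsilon)e^{-\epsilon/T}d\epsilon=\frac c2=\lim\frac KN.$$

For $c<2$ this temperature increases with $K/N$ and with $\theta$, as reported in Ref. [5], but it marks no singularity.

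The limiting degree distribution for finite $a$ is $P(k)=\int g(\epsilon)p_\epsilon(k)\,d\epsilon$. It is a mixture of the negative binomial laws known for preferential attachment among identical nodes [11]. Substituting $\epsilon=Tu/k$ and using dominated convergence, we find as $k\to\infty$

$$P(k)\asymp k^{a-\theta-2}e^{-\beta|\mu|k}\qquad(T>T_c),$$

$$P(k)\sim(\theta+1)\frac{\Gamma(a+\theta+1)}{\Gamma(a)}\,\frac{T^{\theta+1}}{k^{\theta+2}}\qquad(T\le T_c).$$

The network is thus scale-free exactly when $T\le T_c$. In the Boltzmann limit, $P(k)$ is a mixture of Poisson laws with bounded means and decays faster than any exponential. This accounts for the departure from a power law observed in Ref. [5].

Fitness also changes the structure of the condensate. For identical nodes with a power-law tail, Ref. [8] finds hubs of nearly equal degree, of order $(N\ln N)^{1/3}$ whatever the tail exponent. Here the hub degrees fill the interval $(0,\Delta)$, and the exponent of $\Delta$ varies between $1/3$ and $1/2$. Although our tail is a power law, the number of hubs has the exponent that Ref. [8] assigns to a stretched exponential tail $\exp(-{\rm const}\,k^{\theta/(\theta+1)})$. Condensation without a macroscopically occupied level is also known in Bose gases with a repulsion inside each level [12]. In the present model that repulsion arises from the ban on multiple links.

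To conclude, we have obtained the stationary phase diagram of the non-growing fitness network without multiple links. Condensation at positive temperature occurs precisely when $\theta>0$ and $a<\infty$. Below $T_c$ the degrees follow the profile (6), and no node holds a finite fraction of the links. For the density $g(\epsilon)=2\epsilon$, for example,

$$k_{\max}\sim\left(\frac{12\,c^4N^2}{\rho T^2}\right)^{1/5},$$

and $N^{2/5+o(1)}$ nodes are fitter than the most connected one. The size of the largest degree exactly at $T_c$, and the time needed to reach the stationary state, are not determined here.
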